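# The twisted character of a small representation of GL(4) is a Gauss sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flicker and Zinoviev computed the transpose-inverse twisted character of the representation $I_{(3,1)}(1_3\times\chi_Y)$ of $p$-adic $\mathrm{GL}(4)$ on the elliptic set, for $p$ odd and $Y/F$ unramified. We give a short self-contained proof. The intertwining operator is the Fourier transform, the trace is a telescoping series, and the two surviving terms are quadratic Gauss sums. The same argument gives the character on the whole group, for $\mathrm{GL}(n)$ with $n$ even, and for ramified $Y/F$.

## 1. Introduction

Let $F$ be a nonarchimedean local field of odd residue characteristic, with integers $R$, uniformizer $\varpi$, residue field of order $q$, and Hilbert symbol $(\cdot,\cdot)$. Fix a character $\psi$ of $F$ that is trivial on $R$ but not on $\varpi^{-1}R$. Let $n$ be even, and put
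$$G=\mathrm{GL}(n,F),\qquad J=\begin{pmatrix}0&w_0\\-w_0&0\end{pmatrix},\qquad \theta(g)=J^{-1}\,{}^tg^{-1}J,$$
where $w_0$ is the antidiagonal matrix of size $n/2$ with entries $1$.

Let $\chi$ be a character of $F^\times$ with $\chi^2=1$. Let $\pi=I_{(n-1,1)}(1\times\chi)$ be the normalized induced representation. It is irreducible [Z, Theorem 4.2], so an involution $\pi(\theta)$ with $\pi(g)\pi(\theta)=\pi(\theta)\pi(\theta(g))$ is unique up to sign. For unramified $\chi$ the sign is chosen, as in [FZ], so that $\pi(\theta)$ fixes the $\mathrm{GL}(n,R)$-fixed vectors. For ramified $\chi$ we take the operator of Lemma 1 below. The twisted character $\Theta(g)=\chi_\pi(g\times\theta)$ is defined by
$$\operatorname{tr}\big(\pi(f)\pi(\theta)\big)=\int_G f(g)\Theta(g)\,dg,\qquad f\in C_c^\infty(G).$$

### Previous results

Take $n=4$ and $\chi=\chi_Y$, the character attached to the unramified quadratic extension $Y/F$. The $\theta$-regular elliptic classes fall into four types I–IV, recalled in §5. Classes $g_r$ of types II and IV come with a tower of quadratic extensions $E/E_3/F$ and a parameter $r\in E_3^\times/N_{E/E_3}E^\times$. Let $\kappa$ be the nontrivial character of this group.

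The main theorem of Flicker and Zinoviev [FZ] says that $\Theta$ vanishes in types I and III, and that in types II and IV with $E_3=Y$,
$$\frac{\Delta(g_r\theta)}{\Delta_C(Ng_r)}\,\Theta(g_r)=2\kappa(r).$$
The factor in front of $\Theta$ is a Jacobian, also recalled in §5.

Their proof deforms $\pi$ by a complex parameter $s$ and analytically continues an integral $\int|Q|^{2s-2}\chi_Y(Q)$, where $Q$ is a quadratic form. It reduces $Q$ to a list of normal forms and then uses nine tables of volumes of the sets $\{|Q|=q^{-j}\}$. These tables are imported from [FZ4], which treats $\chi=1$. The method goes back to [FK] and [FZ3], which treat $\mathrm{PGL}(3)$. Character identities of this kind also arise from comparisons of trace formulas, a much longer route (see the introduction of [FZ4]). I know of no other direct proof.

### What is new

For $g\in G$ put
$$B_g=\tfrac12\big(gJ+{}^t(gJ)\big),\qquad d_g=(-1)^{n/2}\det B_g,\qquad \Delta_0(g)=|\det(1-g\theta(g))|^{1/2}.$$
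Since ${}^tJ=J^{-1}=-J$, we have $2B_g=(g\theta(g)-1)\,J\,{}^tg$. Hence
$$|\det B_g|=\Delta_0(g)^2\,|\det g|.\tag{1}$$

**Theorem 1.** *The twisted character $\Theta$ is a locally integrable function on $G$. It is locally constant on $G'=\{g:\det B_g\neq0\}$, and there*
$$\Delta_0(g)\,\Theta(g)=\begin{cases}2\gamma(B_g)&\text{if }\chi=(\cdot,d_g),\\ 0&\text{otherwise.}\end{cases}\tag{2}$$

Here $\gamma(B)$ is the Weil index of $B$, an explicit fourth root of unity defined in §3.

The proof (§§2–4) uses no analytic continuation, no volumes of level sets, and no classification of quadratic forms or conjugacy classes. Its inputs are Fourier inversion, the quadratic Gauss sum of a finite field, and the formula for the tame Hilbert symbol. In §5 we obtain the theorem of [FZ] by substituting its matrices into (2).

Theorem 1 also covers non-elliptic elements, all even $n$, and ramified $Y/F$, a case that [FZ] says "would require another paper".

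### Sources of the ideas

The model by homogeneous functions, and the idea of integrating a kernel over the diagonal, come from [FK]. Using the Fourier transform as an intertwining operator on homogeneous functions is classical; see [GGP], and see [X] for homogeneous distributions. Lemma 2 is an elementary case of Weil's theory [W]. The shape of (2) is suggested by the character of the Weil representation [T]. For the view of $G\theta$ as a space of bilinear forms, and its use in describing transfer factors, see [Li]. What we need from these sources is proved below.

## 2. The intertwining operator is the Fourier transform

Let $V=F^n$ be the space of row vectors, $L=R^n$, and $S=L\smallsetminus\varpi L$. Write $\|\cdot\|$ for the largest absolute value of the entries of a vector or matrix. Normalize additive measures by $\operatorname{vol}(R)=\operatorname{vol}(L)=1$, and $d^\times t$ by $\operatorname{vol}(R^\times)=1$.

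Let $\mathcal V$ be the space of locally constant functions $\phi$ on $V\smallsetminus\{0\}$ such that
$$\phi(tv)=\chi(t)|t|^{-n/2}\phi(v)\qquad(t\in F^\times),$$
with the action $(\pi(g)\phi)(v)=|\det g|^{1/2}\phi(vg)$. Sending $\phi$ to the function $g\mapsto(\pi(g)\phi)(0,\dots,0,1)$ identifies $\mathcal V$ with the induced representation.

Since $|\phi(v)|\le C\|v\|^{-n/2}$, each $\phi\in\mathcal V$ is locally integrable on $V$ and so defines a distribution. The action $\pi$ and the Fourier transform
$$(\mathcal F\Phi)(v)=\int_V\Phi(w)\,\psi(vJ\,{}^tw)\,dw$$
extend in the usual way from $C_c^\infty(V)$ to distributions.

**Lemma 1.** *The operator $\mathcal F$ preserves $\mathcal V$, and satisfies $\mathcal F^2=1$ and $\pi(g)\mathcal F=\mathcal F\pi(\theta(g))$. If $\chi$ is unramified, it fixes the $\mathrm{GL}(n,R)$-fixed vectors. Thus $\pi(\theta)=\mathcal F$.*

*Proof.* Since $J$ is alternating, Fourier inversion reads $\mathcal F^2=1$. The relation $\pi(g)\mathcal F=\mathcal F\pi(\theta(g))$ follows from the substitution $w\mapsto w\theta(g)$, because $gJ\,{}^t\theta(g)=J$.

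Let $\phi\in\mathcal V$. By this relation, the distribution $\mathcal F\phi$ is fixed by a compact open subgroup of $G$, and a scalar $t$ acts on it by $\chi(t^{-1})=\chi(t)$. The orbits of that subgroup on $V\smallsetminus\{0\}$ are compact and open, and an invariant distribution on an orbit is a constant function. So $\mathcal F\phi$ agrees away from $0$ with some $\phi'\in\mathcal V$. The difference $\mathcal F\phi-\phi'$ is a multiple of the Dirac mass at $0$. Scalars act on the Dirac mass by $|t|^{-n/2}$ and not by $\chi(t)$, so $\mathcal F\phi=\phi'$.

If $\chi$ is unramified, the $\mathrm{GL}(n,R)$-fixed vectors are the multiples of the function $\phi_0\in\mathcal V$ equal to $1$ on $S$. So $\mathcal F\phi_0=c\phi_0$ for some $c$. The indicator function of $L$ is its own Fourier transform, so
$$c\int_L\phi_0=\int_L\mathcal F\phi_0=\int_L\phi_0=\frac{\operatorname{vol}(S)}{1-\chi(\varpi)q^{-n/2}}\neq0 .$$
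Hence $c=1$. ∎

Averaging the locally constant function $\mathcal F\phi$ over a small ball $v+\varpi^ML$ gives
$$(\mathcal F\phi)(v)=\int_{\varpi^{-M}L}\phi(w)\,\psi(vJ\,{}^tw)\,dw.\tag{3}$$
This holds for all large $M$, uniformly for $v$ in a compact subset of $V\smallsetminus\{0\}$.

## 3. Gauss integrals

Let $\eta$ be the quadratic residue character of $R^\times$. We use two classical formulas, valid for $u,u'\in R^\times$:
$$q^{-1/2}\sum_{x\in R/\varpi R}\psi(ux^2/\varpi)=\eta(u)\,\varepsilon,\qquad\text{where }\varepsilon^2=\eta(-1),$$
$$(u\varpi^i,u'\varpi^j)=\eta(-1)^{ij}\,\eta(u)^j\,\eta(u')^i.\tag{4}$$
Define $\gamma(u\varpi^j)=1$ for $j$ even and $\gamma(u\varpi^j)=\eta(u)\varepsilon$ for $j$ odd. Comparison with (4) gives
$$\gamma(ab)=(a,b)\,\gamma(a)\gamma(b),\qquad \gamma(a)^2=(a,-1).\tag{5}$$

Let $B$ be an invertible symmetric $n\times n$ matrix, and put $Q(v)=vB\,{}^tv$. Since $2$ is a unit, $L$ has an orthogonal $R$-basis: split off a vector of $L$ at which $|Q|$ is largest, and repeat. In such a basis $Q=\sum\alpha_ix_i^2$. Put
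$$\gamma(B)=\prod_i\gamma(\alpha_i),\qquad H_B(t)=|t|^{n/2}\int_L\psi(tQ(v))\,dv .$$
The definition of $H_B$ also makes sense for singular $B$.

**Lemma 2.** *For all $t\in F^\times$ we have $|H_B(t)|\le|\det B|^{-1/2}$. If $|t|\ge\|B^{-1}\|$, then*
$$H_B(t)=|\det B|^{-1/2}\,\gamma(B)\,\big(t,(-1)^{n/2}\det B\big).$$
*In particular, $\gamma(B)$ does not depend on the chosen basis.*

*Proof.* Put $h(a)=|a|^{1/2}\int_R\psi(ax^2)\,dx$. If $|a|\le1$, then $h(a)=|a|^{1/2}$. We claim that $h(a)=\gamma(a)$ if $|a|\ge1$.

For $|a|=1$ this is clear, and for $|a|=q$ it is the Gauss sum above. Let $|a|=q^i$ with $i\ge2$. For $y\in R$, the substitution $x\mapsto x+\varpi^{i-1}y$ preserves $R^\times$ and multiplies $\psi(ax^2)$ by $\psi(2a\varpi^{i-1}xy)$. Averaging over $y$ shows that the integral over $R^\times$ is zero. Only $\varpi R$ contributes, so $h(a)=h(\varpi^2a)$, and the claim follows by induction.

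Now $H_B(t)=|\det B|^{-1/2}\prod_i h(t\alpha_i)$, which gives the bound. If $|t|\ge\|B^{-1}\|=\max_i|\alpha_i|^{-1}$, then by (5) the product equals
$$\prod_i\gamma(t\alpha_i)=\gamma(t)^n\,(t,\det B)\,\gamma(B)=\big(t,(-1)^{n/2}\det B\big)\,\gamma(B).\qquad∎$$

## 4. Proof of Theorem 1

**Step 1: the kernel.** Let $f\in C_c^\infty(G)$, and put
$$k(v,w)=\int_G f(g)\,|\det g|^{1/2}\,\psi(vgJ\,{}^tw)\,dg .$$
The measure $dg$ is $|\det g|^{-n}$ times an additive Haar measure on $M_n(F)$. So $k(v,w)$ is the Fourier transform of a function in $C_c^\infty(M_n(F))$, evaluated at the matrix $J\,{}^tw\,v$. This matrix has norm $\|v\|\|w\|$. Hence $k$ is locally constant and compactly supported on $S\times V$.

Let $\phi\in\mathcal V$ and $v\in S$. Formula (3) and Fubini's theorem, followed by polar coordinates, give
$$(\pi(f)\mathcal F\phi)(v)=\int_Vk(v,w)\phi(w)\,dw=\int_S\mathcal K(v,w)\phi(w)\,dw,$$
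where
$$\mathcal K(v,w)=\int_{|t|\le q^m}k(v,tw)\,\chi(t)\,|t|^{n/2}\,d^\times t .$$
Here $m$ is any integer so large that $k(v,tw)=0$ for $v,w\in S$ and $|t|>q^m$.

The kernel $\mathcal K$ is locally constant on the compact set $S\times S$. It therefore defines an operator of finite rank on $C^\infty(S)$, with trace $\int_S\mathcal K(v,v)\,dv$. For $u\in R^\times$ we have $k(uv,w)=k(v,uw)$, so $\mathcal K(uv,w)=\chi(u)\mathcal K(v,w)$. Thus the image of this operator lies in $\mathcal V|_S\cong\mathcal V$, and its trace on $\mathcal V$ is the same. Inserting the definition of $k$, we find that for all large $m$,
$$\operatorname{tr}(\pi(f)\mathcal F)=\int_Gf(g)\,|\det g|^{1/2}\,I_m(g)\,dg,\tag{6}$$
where
$$I_m(g)=\int_{|t|\le q^m}\chi(t)\,|t|^{n/2}\int_S\psi(t\,vB_g\,{}^tv)\,dv\,d^\times t .$$
All these integrals converge absolutely.

**Step 2: telescoping.** Write $H=H_{B_g}$. Since $S=L\smallsetminus\varpi L$,
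$$|t|^{n/2}\int_S\psi(t\,vB_g\,{}^tv)\,dv=H(t)-H(\varpi^2t).$$
We have $\chi(\varpi^2)=1$, and $H$ is integrable near $0$ because $|H(t)|\le|t|^{n/2}$. So everything cancels except the two outermost shells:
$$I_m(g)=\int_{q^{m-1}\le|t|\le q^m}\chi(t)H(t)\,d^\times t.\tag{7}$$

**Step 3: orthogonality of characters.** Let $g\in G'$ and $q^{m-1}\ge\|B_g^{-1}\|$. By Lemma 2,
$$I_m(g)=|\det B_g|^{-1/2}\,\gamma(B_g)\int_{q^{m-1}\le|t|\le q^m}\chi(t)\,(t,d_g)\,d^\times t .$$
The last integral is that of a character over the compact group $F^\times/\varpi^{2\mathbb Z}$, which has volume $2$. It equals $2$ if $\chi=(\cdot,d_g)$, and $0$ otherwise.

One value of $m$ serves for all $g$ in a given compact subset of $G'$, and $I_m$ is locally constant. So (6) and (1) show that on $G'$ the twisted character is the locally constant function given by (2).

**Step 4: local integrability.** This step is not needed for §5. The complement of $G'$ has measure zero, and (7) and Lemma 2 give $|I_m(g)|\le2|\det B_g|^{-1/2}$. By dominated convergence in (6), it suffices to show that this bound is locally integrable.

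The map $g\mapsto B_g$ is a linear surjection from $M_n(F)$ onto the symmetric matrices, so we may work with $|\det B|^{-1/2}$ on that space. Let $B'$ be the upper left block of $B$ of size $n-1$. Almost everywhere, $\det B=(B_{nn}-c)\det B'$ with $c$ independent of $B_{nn}$. The integral of $|x-c|^{-1/2}$ over a fixed ball is bounded independently of $c$. Induction on the size of $B$ finishes the proof. ∎

## 5. The theorem of Flicker and Zinoviev

Let $n=4$. Suppose that $g$ is $\theta$-conjugate over $\overline F$ to $\operatorname{diag}(t_1,t_2,t_3,t_4)$. Then $g\theta(g)$ has eigenvalues $(t_1/t_4)^{\pm1}$ and $(t_2/t_3)^{\pm1}$. So the Jacobian used in [FZ] is
$$\frac{\Delta(g\theta)}{\Delta_C(Ng)}=\left|\frac{(t_1-t_4)^2}{t_1t_4}\cdot\frac{(t_2-t_3)^2}{t_2t_3}\right|^{1/2}=\Delta_0(g).$$
If $g$ is $\theta$-regular, these eigenvalues are distinct. None of them is then $1$, so $g\in G'$.

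The theorem concerns the following representatives, taken from [F] and [FZ4].

**Types I and II.** These are the matrices over $F$
$$g_{r,s}=\begin{pmatrix}a_1r&0&0&a_2Dr\\0&b_1s&b_2D's&0\\0&b_2s&b_1s&0\\a_2r&0&0&a_1r\end{pmatrix},$$
where $D$ and $D'$ are nonsquares. The parameters $r,s\in F^\times$ are taken modulo norms from $F(\sqrt D)$ and $F(\sqrt{D'})$ respectively. In type I, $D'=D$. In type II, $D'=AD$ with $A$ a nonsquare, $E_3=F(\sqrt A)$, and $E=E_3(\sqrt D)$.

In type II we write $g_r=g_{r,s}$, with $s$ fixed at any value. The group of order two in which $r$ lies is identified with $E_3^\times/N_{E/E_3}E^\times$, so that $\kappa(r)=(r,D)$.

**Types III and IV.** Let $E_3=F(\sqrt A)$ be a quadratic extension, $D$ a nonsquare in $E_3$, and $E=E_3(\sqrt D)$. For $a,b\in E_3$ and $r\in E_3^\times$, put
$$g_r=\begin{pmatrix}[ar]&[bDr]\\ [br]&[ar]\end{pmatrix},\qquad\text{where }[c_1+c_2\sqrt A]=\begin{pmatrix}c_1&c_2A\\c_2&c_1\end{pmatrix}.$$
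In type III, $D\in F$. In type IV, $E/F$ is not biquadratic, that is, $D\notin F^\times E_3^{\times2}$. Here $\kappa(r)=(r,D)_{E_3}$, the Hilbert symbol of $E_3$.

As in [FZ], we take $A$ to be a unit when $E_3/F$ is unramified. A factor of $r$ can always be absorbed into the other parameters, so the labelling of classes by $r$ depends on a base point. The formulas below identify that base point.

**Theorem 2** (Flicker–Zinoviev). *Let $Y/F$ be unramified and $\chi=\chi_Y$. For a $\theta$-regular element $g$ of type I–IV, put $X(g)=\dfrac{\Delta(g\theta)}{\Delta_C(Ng)}\,\Theta(g)$.*

*(a) $X(g)=0$ in types I and III, and in types II and IV if $E_3\ne Y$.*

*(b) If $E_3=Y$, then*
$$X(g_{r,s})=-2\,(-a_2r,D)\,(b_2s,AD)\qquad\text{in type II},$$
$$X(g_r)=2\,(-1)^{\operatorname{ord}D}\,\kappa(br)\qquad\text{in type IV}.$$

*In both types, therefore, $X(g_{r_0r})=2\kappa(r)$. The base point $r_0$ is given by $\kappa(r_0)=-(-a_2,D)(b_2s,AD)$ in type II, and by $\kappa(r_0)=(-1)^{\operatorname{ord}D}\kappa(b)$ in type IV.*

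*Proof.* Write $\mathrm N=N_{E_3/F}$. For $c=c_1+c_2\sqrt A\in E_3$, the matrix
$$P(c)=[c]\,w_0=\begin{pmatrix}c_2A&c_1\\c_1&c_2\end{pmatrix}$$
is symmetric, with determinant $-\mathrm Nc$. Multiplying out $gJ$ gives
$$B_g=\operatorname{diag}(-Da_2r,\,-D'b_2s,\,b_2s,\,a_2r)\qquad\text{in types I, II},$$
$$B_g=\operatorname{diag}\big(P(-Dbr),\,P(br)\big)\qquad\text{in types III, IV}.$$
Hence, modulo squares,
$$d_g=1,\quad A,\quad 1,\quad \mathrm ND\qquad\text{in types I, II, III, IV respectively.}$$
By Theorem 1, $X(g)=2\gamma(B_g)$ if $d_g$ is a nonsquare of even valuation, and $X(g)=0$ otherwise.

This proves (a) except in type IV. In that type $\mathrm ND$ is a nonsquare. Indeed, if $\mathrm ND=c^2$ with $c\in F^\times$, Hilbert's Theorem 90 gives $D=cz^2/\mathrm Nz\in F^\times E_3^{\times2}$ for some $z\in E_3^\times$. If $E_3=Y$, every norm has even valuation. If $E_3$ is ramified, its nonsquare norms form the coset $-AF^{\times2}$ and have odd valuation. This completes (a), and it remains to compute $\gamma(B_g)$ when $E_3=Y$.

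*Type II.* By (5), $\gamma(c)\gamma(-Dc)=(c,D)\gamma(-D)$, and likewise with $AD$ in place of $D$. Since $A$ is a nonsquare unit and $D$, $AD$ are nonsquares, $\operatorname{ord}D$ is odd. Thus $\gamma(-D)\gamma(-AD)=\eta(A)\varepsilon^2=-(-1,D)$, and
$$\gamma(B_g)=-(-a_2r,D)\,(b_2s,AD).$$

*Type IV.* The quadratic residue character of $Y$ is $\eta_Y=\eta\circ\mathrm N$, and $\eta_Y(-1)=1$. If $c$ is a unit of $Y$, then $P(c)\in\mathrm{GL}(2,R)$. It diagonalizes over $R$ with two unit entries, whose product is $-\mathrm Nc$ up to a square. The definition of $\gamma$ then gives
$$\gamma\big(P(\varpi^jc)\big)=\eta_Y(c)^j .$$
Write $br=\varpi^jc$ and $D=\varpi^eD_0$, with $c$ and $D_0$ units. Then $\eta_Y(D_0)=-1$, because $\mathrm ND$ is a nonsquare. So
$$\gamma(B_g)=\eta_Y(-D_0c)^{j+e}\,\eta_Y(c)^j=(-1)^{j+e}\eta_Y(c)^e=(-1)^e\,(br,D)_Y,$$
where the last equality is (4) for the field $Y$. ∎

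### Remarks

**1. Comparison of signs.** In type II, [FZ] rescale $r$ to $r'=-a_2r/(b_2s)$. Our value is then $-2\chi_Y(b_2s)(r',D)$, which matches both values computed in the proof of their Theorem II.

In type IV with $E_3=Y$, they take $D$ to be a unit and $br\in\{1,\varpi\}$. Our value is then $2\chi_Y(br)$. This is what the proof of their Theorem IV yields, although the statement of that theorem carries an extra minus sign. The case $E_3=Y$ with $\operatorname{ord}D$ odd is not in their list, and is included above.

**2. Ramified $Y/F$.** Let $Y/F$ be any quadratic extension and $\chi=\chi_Y$. By Theorem 1 and the list of $d_g$, the character is nonzero on a $\theta$-regular elliptic class exactly in type II with $E_3=Y$ and in type IV with $F(\sqrt{\mathrm ND})=Y$.

It is again unstable. In type II, (5) gives $\Theta(g_{r,s})=(r,D)(s,AD)\,\Theta(g_{1,1})$. In type IV, the projection formula for the Hilbert symbol gives $\kappa(t)=(t,\mathrm ND)=\chi_Y(t)$ for $t\in F^\times$. So both classes have representatives $g_t=tg_1$ with $t\in F^\times$. Since $\pi$ has central character $\chi_Y$, we get $\Theta(g_t)=\kappa(t)\Theta(g_1)$.
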